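\documentclass{article}
\usepackage{fullpage}
\usepackage{bm,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vd}{\bm{d}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vh}{\bm{h}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vz}{\bm{z}}
\newcommand{\vnu}{\bm{\nu}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Pm}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
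\newcommand{\U}{\mathbf{U}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Xs}{\mathbf{X}^{\star}}
\newcommand{\Xh}{\hat{\mathbf{X}}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Modal Analysis with Random Temporal Compression:\\
A Corrected Guarantee and an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The frequencies and mode shapes of a vibrating structure can be found from compressed sensor data by atomic norm minimization (ANM). Suppose that $K$ modes with separated frequencies are active, and that each of $N$ sensors compresses its $M$ samples to $M'$ numbers with its own Gaussian matrix. The main theorem of Li, Yang, Tang, and Wakin states that $M'\geq CK\log M$ gives exact recovery with failure probability at most $e^{-N(M'-2)/8}$. We give a short, self-contained proof of this sample complexity, for arbitrary mode shapes and under the same separation condition. The stated probability, however, is false if $C$ is independent of $N$. We prove instead the failure bound $(C\mu K\log(M)/M')^{M'/8}$, where $\mu\in[1/N,1]$ is the largest squared magnitude of a mode shape entry. This implies the original statement with a constant exponential in $N$, and we show that exponential growth is necessary. The accompanying denoising theorem follows in a few more lines.
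\end{abstract}

\section{Introduction}

A building or bridge in free vibration moves as a superposition of a few modes, each with its own frequency and spatial shape. In structural health monitoring, these parameters are tracked by wireless sensors, and transmitting fewer numbers saves energy. Li, Yang, Tang, and Wakin~\cite{LYTW} study how few numbers are enough when the central node uses atomic norm minimization (ANM). Their main result \cite[Theorem~3.4]{LYTW} concerns \emph{random temporal compression}, in which each of $N$ sensors multiplies its $M$ samples by an independent $M'\times M$ Gaussian matrix. For $K$ modes with separated frequencies, it asserts that there is a numerical constant $C$ for which
\begin{equation}
M'\geq CK\log M\quad\Longrightarrow\quad \PP[\text{ANM fails}]\leq e^{-N(M'-2)/8}.
\label{claim}
\end{equation}

The aim of this paper is a simpler proof. One qualification is needed at the outset: \eqref{claim} is false as stated, so we cannot prove it word for word. We keep all of its hypotheses, its sample complexity, and its recovery conclusion, and we correct the way the probability depends on $N$. There are three results:
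\begin{itemize}
\item {\bf exact recovery} from $M'\geq CK\log M$ measurements per sensor, for every $N$, with a failure probability that is at most $16^{-M'/8}$ and is smaller when the mode shapes are spread over many sensors (Theorem~\ref{thm:main}). This gives \eqref{claim} itself with $Ce^N$ in place of $C$;
\item {\bf a lower bound} on the failure probability, valid for all mode shapes, which shows that the constant in \eqref{claim} has to grow exponentially with $N$ (Theorem~\ref{thm:lower}); and
\item {\bf the denoising guarantee} of \cite{LYTW}, which needs no correction (Theorem~\ref{thm:noise}).
\end{itemize}

The proof of exact recovery starts from a dual certificate for the uncompressed problem. Each column of this certificate is moved into the row space of the corresponding sensing matrix, in a way that leaves the dual polynomial and its derivative unchanged at the true frequencies. A union bound shows that each move is small, and Bernstein's inequality shows that the result is still a certificate. We use no Gaussian comparison theorem, Gaussian width, or denoising estimate, and we construct the initial certificate ourselves.

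Section~\ref{sec:background} reviews earlier work and the atomic norm. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} concludes. The Appendix proves the one interpolation lemma that we need.

\section{Background}
\label{sec:background}

\subsection{Modal analysis}

Without damping or forcing, the analytic displacement signal at $N$ sensors is $\sum_{k=1}^K A_k\bm{\psi}_k e^{j2\pi F_kt}$, with amplitudes $A_k$, unit-norm mode shapes $\bm{\psi}_k\in\CC^N$, and frequencies $F_k$. Modal analysis is then line spectral estimation with $N$ measurement vectors that share their frequencies.

For one fully observed vector, Cand\`es and Fernandez-Granda~\cite{CFG} prove exact recovery by interpolating with the squared Fej\'er kernel and its derivative. Tang et al.~\cite{TBSR} treat random samples by comparing a random certificate with this deterministic one. Yang and Xie~\cite{YX} and Li and Chi~\cite{LC} extend the framework to several vectors. Our Appendix follows the plan of~\cite{CFG}, with a slightly different pair of kernels that allows short estimates by hand.

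The works closest to ours are those of Heckel and Soltanolkotabi~\cite{HS}, who obtain the rate $K\log M$ for one sensor, and of Li et al.~\cite{LYTW}, who adapt that analysis to $N$ sensors. Their route uses Gordon's theorem~\cite{Gordon,CRPW} to pass to a Gaussian width, a theorem of Oymak and Hassibi~\cite{OH} to pass from the width to a denoising risk, and the analysis of Tang, Bhaskar, and Recht~\cite{TBR}, itself built on~\cite{CFG}, to bound that risk. Our argument replaces these three steps by Lemma~\ref{lem:one}, so it is also a simplification when $N=1$. Yang et al.~\cite{YTEX} prove a gain from multiple sensors in a different model, with random sampling and random mode shapes.

Several of our tools are borrowed. Splitting a Gaussian matrix into independent pieces in order to build a certificate is the method of Cand\`es and Recht~\cite{CR}. They use a least-squares multiplier, which leads to an exponent of order $M'/K$. To reach order $M'$, we obtain the multiplier from a separating hyperplane and use Maurey's empirical method~\cite{Pisier}, as in classical volume bounds for polytopes with few vertices (see~\cite{CP}). Lemma~\ref{lem:sum} is a truncation argument of Fuk--Nagaev type~\cite{FN}. The grid bound~\eqref{grid} is as in~\cite{BTR}, and bounding a denoising error by a distance to the scaled subdifferential is standard~\cite{OH}. Finally, it is known that block diagonal matrices perform best on signals whose energy is spread across the blocks~\cite{PYRW,EYRW}, and our parameter $\mu$ reflects the same effect.

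\subsection{The atomic norm}

For $f\in\RR/\mathbb{Z}$, let $\va(f)=[1,e^{j2\pi f},\dots,e^{j2\pi(M-1)f}]^\top$. The atomic norm of $\X\in\CC^{M\times N}$ is
\[
\|\X\|_{\cA}=\min\Big\{\sum_i t_i:\ \X=\sum_i t_i\,\va(\phi_i)\vu_i^*,\ \ t_i>0,\ \|\vu_i\|_2=1\Big\}.
\]
The minimum is attained by a finite sum, by compactness and Carath\'eodory's theorem. For the inner product $\langle\Q,\X\rangle=\re\operatorname{Tr}(\Q^*\X)$, the dual norm is
\[
\|\Q\|_{\cA}^*=\sup_f\|\Q^*\va(f)\|_2 .
\]
We use the same notation for a single column.

\section{Main Result}
\label{sec:main}

\subsection{Preliminaries}

Taking $M\geq5$ uniform samples at each sensor gives the data matrix
\begin{equation}
\Xs=[\vx_1^\star,\dots,\vx_N^\star]=\sum_{k=1}^K c_k\,\va(f_k)\vb_k^*,\qquad c_k>0,\quad\|\vb_k\|_2=1,
\label{model}
\end{equation}
where $K\geq1$ and $\vb_k$ is the complex conjugate of $\bm{\psi}_k$, up to a phase. Throughout, we assume the separation condition of~\cite{LYTW},
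\begin{equation}
|f_k-f_l|\geq\frac{1}{\lfloor(M-1)/4\rfloor}\qquad(k\neq l),
\label{sep}
\end{equation}
with distances measured on $\RR/\mathbb{Z}$. We put
\[
\mu=\max_{k,n}|\vb_k(n)|^2\in[1/N,1].
\]
No assumption is made on $\mu$. In the theorems and proofs, $C$ denotes a numerical constant that may change from line to line.

\subsection{Modal analysis for noiseless signals}

Let $\bPhi_1,\dots,\bPhi_N\in\RR^{M'\times M}$ be independent, with i.i.d.\ $\mathcal{N}(0,1)$ entries. The central node solves
\begin{equation}
\min_{\X=[\vx_1,\dots,\vx_N]}\|\X\|_{\cA}\quad\text{s.t.}\quad\bPhi_n\vx_n=\bPhi_n\vx_n^\star,\quad n=1,\dots,N.
\label{anm}
\end{equation}
We say that ANM \emph{succeeds} if $\Xs$ is the unique solution and \eqref{model} is the only decomposition attaining $\|\Xs\|_{\cA}$, up to reordering and merging equal atoms. The frequencies are then recovered exactly, and so are the mode shapes up to phase.

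\subsubsection{Exact recovery}

\begin{Theorem}
\label{thm:main}
There is a numerical constant $C_0$ such that, if \eqref{sep} holds and $M'\geq C_0K\log M$, then
\begin{equation}
\PP[\text{\rm ANM fails}]\leq\left(\frac{\mu}{16}\cdot\frac{C_0K\log M}{M'}\right)^{M'/8}.
\label{bound}
\end{equation}
\end{Theorem}

The proof, in Section~\ref{sec:proofmain}, also produces a dual solution whose polynomial has norm one exactly at the true frequencies. By \eqref{bound}, the failure probability is at most $\delta$ once
\[
M'\geq\max\left\{\frac{8\log(1/\delta)}{\log(16/\mu)},\ C_0K\log M\right\}.
\]
Since $\mu\leq1$, a number of measurements independent of $N$ is always enough. For evenly spread mode shapes, $\mu$ is of order $1/N$ and the first term decreases as sensors are added. The gain is a factor of order $\log N$, in place of the factor $N$ claimed in~\cite{LYTW}. Substitution in \eqref{bound} also gives the original probability, at the price of a larger constant.

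\begin{Corollary}
\label{cor:original}
If \eqref{sep} holds and $M'\geq C_0e^NK\log M$, then ANM succeeds with probability at least $1-e^{-N(M'-2)/8}$.
\end{Corollary}

\subsubsection{The dependence on the number of sensors}

One sensor whose matrix nearly annihilates one mode is enough to spoil exact recovery. This gives the next theorem, which is proved in Section~\ref{sec:prooflower}.

\begin{Theorem}
\label{thm:lower}
Suppose that \eqref{sep} holds, $M'\geq1$, and $M\geq2M'+6$. For any amplitudes and mode shapes, $\Xs$ is not a solution of \eqref{anm} with probability at least $(100NM')^{-M'}$.
\end{Theorem}

Given any $C$ and $K$, fix $M$ and $M'\geq3$ with $CK\log M\leq M'\leq M/2-3$, and let $N\to\infty$. The lower bound decays polynomially in $N$, which contradicts~\eqref{claim}. More precisely, suppose that \eqref{claim} holds for a given $N$ with a constant $C\geq1$. Take $K=1$, $M'=\lceil4C^2\rceil$, and $M=2M'+6$, so that $C\log M\leq2C\sqrt{M'}\leq M'$. Then $(100NM')^{-M'}\leq e^{-NM'/16}$, and hence
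\[
C^2\geq\frac{M'}{5}\geq\frac{e^{N/16}}{500N}.
\]
So the constant in Corollary~\ref{cor:original} must be exponential in $N$. Moreover, for fixed $K,M,M'$ covered by both theorems and $\mu$ of order $1/N$, the failure probability lies between constant multiples of $N^{-M'}$ and $N^{-M'/8}$.

\begin{Remark}
The factor $N$ in \eqref{claim} comes from \cite[Theorem~5.1]{LYTW}. Applied to a single matrix $[\vz_1,\dots,\vz_N]$ of Frobenius norm one, that theorem says that $(\sum_n\|\bPhi_n\vz_n\|_2^2)^{1/2}$ has mean at least $\sqrt{N}M'/\sqrt{M'+1}$. But the second moment of this variable is $M'$. Gordon's min--max comparison has two increment conditions, and only one of them is checked in~\cite{LYTW}.
\end{Remark}

\subsection{Modal analysis for noisy signals}

Now suppose that $\Y=\Xs+\W$ is observed in full, where $\W$ has i.i.d.\ $\mathcal{CN}(0,\sigma^2)$ entries, and let
\[
\Xh=\arg\min_{\X}\ \tfrac12\|\Y-\X\|_F^2+\lambda\|\X\|_{\cA},\qquad\lambda=\eta\sigma\sqrt{4MN\log M}.
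\]
The following result is Theorem~3.6 and Corollary~3.1 of~\cite{LYTW}, with the dependence on $\eta$ displayed. It is proved in Section~\ref{sec:proofnoise} and is not needed for Theorem~\ref{thm:main}.

\begin{Theorem}
\label{thm:noise}
If \eqref{sep} holds and $\eta$ exceeds a numerical constant, then
\[
\|\Xh-\Xs\|_F^2\leq C\eta^2\sigma^2KN\log M
\]
with probability at least $1-M^{-2}$. The same bound holds for $\EE\|\Xh-\Xs\|_F^2$.
\end{Theorem}

\section{Proofs}
\label{sec:proofs}

\subsection{Convex analysis}

Call $\Q\in\CC^{M\times N}$ a \emph{certificate} if $\Q^*\va(f_k)=\vb_k$ for all $k$ and $\|\Q^*\va(f)\|_2<1$ for every other $f$. Let $T\subset\RR^M$ be the span of the real and imaginary parts of the vectors $\va(f_k)$ and $\va'(f_k)$, so that $\dim T\leq4K$. We write $\D\perp T$ if every column of $\D$ is orthogonal to $T$. The first lemma is the usual duality argument.

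\begin{Lemma}
\label{lem:dual}
Let $\Q$ be a certificate. Then $\|\Xs\|_{\cA}=\sum_kc_k$, and $\Q$ is a subgradient of $\|\cdot\|_{\cA}$ at $\Xs$. If also, for each $n$, $\bPhi_n$ is injective on $T$ and the $n$th column of $\Q$ lies in $\bPhi_n^\top\CC^{M'}$, then ANM succeeds.
\end{Lemma}

\begin{proof}
We have $\|\Q\|_{\cA}^*=1$ and $\sum_kc_k=\langle\Q,\Xs\rangle\leq\|\Xs\|_{\cA}\leq\sum_kc_k$, which gives the first two claims. For the last, take any decomposition $\X=\sum_it_i\va(\phi_i)\vu_i^*$ of a feasible matrix. Then
\[
\sum_kc_k=\langle\Q,\Xs\rangle=\langle\Q,\X\rangle=\sum_it_i\re\big(\vu_i^*\Q^*\va(\phi_i)\big)\leq\sum_it_i .
\]
Equality forces each pair $(\phi_i,\vu_i)$ to be some $(f_k,\vb_k)$. The real and imaginary parts of $\vx_n-\vx_n^\star$ then lie in $T\cap\ker\bPhi_n=\{\bm0\}$, so $\X=\Xs$. The weights are determined because the Vandermonde vectors $\va(f_k)$ are linearly independent.
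\end{proof}

We also use Bernstein's inequality~\cite{Schaeffer}: a $1$-periodic trigonometric polynomial $p$ of degree at most $M$ satisfies $\sup|p'|\leq2\pi M\sup|p|$. Testing against unit vectors extends it to vector-valued polynomials. Every $f$ is within $1/(14M)$ of the grid $\Gamma=\{l/(7M):0\leq l<7M\}$, and $2\pi/14<1/2$. Hence, for any $\D$ with $M$ rows,
\begin{equation}
\|\D\|_{\cA}^*\leq2\max_{f\in\Gamma}\|\D^*\va(f)\|_2 .
\label{grid}
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proofmain}

We first build a certificate that tolerates perturbations orthogonal to $T$. We then bound the perturbation required by one sensor, and finally add over the sensors.

\subsubsection{Constructing a stable certificate}

Let $\rho(f)=\min\{1,\ M^2\min_k|f-f_k|^2\}$. The following scalar interpolation lemma is proved in the Appendix.

\begin{Lemma}
\label{lem:interp}
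Under \eqref{sep}, there are trigonometric polynomials $p_1,\dots,p_K$ with frequencies in $\{0,\dots,M-1\}$ such that
\[
p_k(f_l)=\delta_{kl},\qquad\sum_k|p_k(f)|\leq1-\frac{\rho(f)}{100},\qquad\int_0^1\sum_k|p_k(f)|\,df\leq\frac{CK}{M}.
\]
\end{Lemma}

From now on, $\Q=[\vq_1,\dots,\vq_N]$ is the matrix defined by $\Q^*\va(f)=\sum_kp_k(f)\vb_k$. By Parseval's identity and the Cauchy--Schwarz inequality, $\|\vq_n\|_2^2\leq\sum_k|\vb_k(n)|^2\int_0^1|p_k|$. Thus
\begin{equation}
\sum_n\|\vq_n\|_2^2\leq\frac{CK}{M},\qquad\max_n\|\vq_n\|_2^2\leq\mu\,\frac{CK}{M}.
\label{energy}
\end{equation}
If $\D\perp T$, then $\D^*\va(f)$ and its derivative vanish at every $f_k$. Its second derivative has norm at most $(2\pi M)^2\|\D\|_{\cA}^*$ by Bernstein's inequality, so Taylor's formula gives $\|\D^*\va(f)\|_2\leq20\rho(f)\|\D\|_{\cA}^*$. With $\kappa=1/4000$, we conclude that
\begin{equation}
\D\perp T\ \text{ and }\ \|\D\|_{\cA}^*\leq\kappa\quad\Longrightarrow\quad\Q+\D\text{ is a certificate}.
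\label{stable}
\end{equation}

\subsubsection{Bounding the perturbation at one sensor}

\begin{Lemma}
\label{lem:one}
Let $\bPhi\in\RR^{M'\times M}$ be standard Gaussian, and suppose that $m=M'-4K\geq\log(28M)$. For a fixed $\vq\in\CC^M$, let
\[
Z(\vq)=\min\{\|\vd\|_{\cA}^*:\ \vd\perp T,\ \ \vq+\vd\in\bPhi^\top\CC^{M'}\},
\]
with $\min\emptyset=\infty$. Then, for all $t>0$,
\[
\PP[Z(\vq)>t]\leq\left(\frac{C\|\vq\|_2}{t}\sqrt{\frac{M\log M}{m}}\right)^{m}.
\]
\end{Lemma}

\begin{proof}
Since $Z$ is homogeneous and $Z(\vq)\leq Z(\re\vq)+Z(\im\vq)$, we may assume that $\vq$ is a real unit vector. Put $V=T+\RR\vq$ and $V_0=V\cap\vq^\perp$, and let $\Pm$ be the orthogonal projection onto $V^\perp$. The restrictions of $\bPhi$ to the orthogonal subspaces $V_0$, $\RR\vq$, and $V^\perp$ are independent. Condition on the first. Since $\dim V_0\leq4K$, we can choose $\U\in\RR^{m\times M'}$ with orthonormal rows such that $\G=\U\bPhi$ vanishes on $V_0$.

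List the vectors $\pm\re\va(f)/\sqrt M$ and $\pm\im\va(f)/\sqrt M$, $f\in\Gamma$, as $\vv_1,\dots,\vv_J$, where $J=28M\leq e^m$. Set
\[
\vh=\G\vq,\qquad\vg_i=\G\Pm\vv_i,\qquad B=\conv\{\vg_1,\dots,\vg_J\}.
\]
Then $\vh$ is standard Gaussian in $\RR^m$ and independent of $(\vg_1,\dots,\vg_J)$. Each $\vg_i$ is a standard Gaussian vector multiplied by a scalar in $[0,1]$.

Let $u>0$ and suppose that $\vh\notin uB$. Since $B$ is compact and convex and contains $\bm0$, a separating hyperplane gives $\vnu\in\RR^m$ with $\vnu^\top\vh=1$ and $\vnu^\top\vg_i\leq1/u$ for all $i$. Then $\bPhi^\top\U^\top\vnu=\vq+\vd$, where $\vd=\Pm\G^\top\vnu\perp T$. By \eqref{grid},
\begin{equation}
Z(\vq)\leq\|\vd\|_{\cA}^*\leq3\sqrt M\max_i\vd^\top\vv_i=3\sqrt M\max_i\vnu^\top\vg_i\leq3\sqrt M/u .
\label{separate}
\end{equation}

It remains to bound $\PP[\vh\in uB]$. Let $R=\max_i\|\vg_i\|_2$ and $s=\lceil m/\log J\rceil$. A point of $B$ is the mean of a distribution on the $\vg_i$, and the average of $s$ independent draws from that distribution has mean squared error at most $R^2/s$. Hence $B$ is covered by $J^s\leq e^{2m}$ balls of radius $R/\sqrt s$.

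Let $\omega_m$ be the volume of the unit ball. Any ball of radius $r$ has Gaussian measure at most $(2\pi)^{-m/2}\omega_mr^m$. This is at most $(r\sqrt{e/m})^m$, because the centered ball of radius $\sqrt m$ has measure between $(2\pi e)^{-m/2}\omega_mm^{m/2}$ and $1$. Also, $\EE\|\vh\|_2^{2m}=m(m+2)\cdots(3m-2)$, so $\EE R^m\leq J\,\EE\|\vh\|_2^m\leq e^m(3m)^{m/2}$. A union bound over the balls, conditional on the $\vg_i$, now gives
\[
\PP[\vh\in uB]\leq e^{2m}\left(u\sqrt{\frac{e}{sm}}\right)^m\EE R^m\leq\left(Cu\sqrt{\frac{\log M}{m}}\right)^m .
\]
Take $u=3\sqrt M/t$ and use \eqref{separate}.
\end{proof}

\subsubsection{Bounding the total perturbation}

\begin{Lemma}
\label{lem:sum}
Let $p\geq2$, and let $Y_1,\dots,Y_N\geq0$ be independent, with $\PP[Y_n>t]\leq(\theta_n/t)^{2p}$ for all $t>0$. If $\sum_n\theta_n\leq1/16$ and $0\leq\theta_n\leq\epsilon$ for some $\epsilon\in(0,1)$, then $\PP[\sum_nY_n\geq1]\leq\epsilon^{3p/4}$.
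\end{Lemma}

\begin{proof}
Terms with $\theta_n=0$ vanish almost surely and can be dropped. Put $\tau=p\log(1/\epsilon)$. The inequality $t\log(1/\theta_n)\leq\log(t/\theta_n)$ holds at $t=e\theta_n$ and at $t=1$, so by concavity it holds between them. On this interval, therefore, $e^{\tau t}\leq(t/\theta_n)^p$. Hence
\[
\EE e^{\tau\min(Y_n,1)}=1+\int_0^1\tau e^{\tau t}\,\PP[Y_n>t]\,dt
\leq e^{e\tau\theta_n}+\tau\int_{e\theta_n}^\infty\Big(\frac{\theta_n}{t}\Big)^pdt
\leq e^{e\tau\theta_n}+\tau\theta_n\leq e^{4\tau\theta_n}.
\]
If $\sum_nY_n\geq1$, then $\sum_n\min(Y_n,1)\geq1$. By Markov's inequality, this has probability at most $e^{-\tau+\tau/4}=\epsilon^{3p/4}$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. For $C_0$ large, $m=M'-4K$ is at least $\max\{2M'/3,\,8,\,\log(28M)\}$. In particular, each $\bPhi_n$ is almost surely injective on $T$. Apply Lemma~\ref{lem:one} to $\bPhi_n$ and $\vq_n$, and let $\vd_n$ attain the minimum, which is almost surely finite. The variables $Y_n=(\|\vd_n\|_{\cA}^*/\kappa)^2$ are independent and satisfy
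\[
\PP[Y_n>t]\leq(\theta_n/t)^{m/2},\qquad\theta_n=\frac{CM\|\vq_n\|_2^2\log M}{M'}.
\]
Let $\theta=C_0K\log(M)/(16M')\leq1/16$. For $C_0$ large, \eqref{energy} gives $\sum_n\theta_n\leq\theta$ and $\theta_n\leq\mu\theta$. By Lemma~\ref{lem:sum} with $p=m/4$, we have $\sum_nY_n<1$ except with probability at most $(\mu\theta)^{3m/16}\leq(\mu\theta)^{M'/8}$. In that case $\D=[\vd_1,\dots,\vd_N]$ satisfies
\[
(\|\D\|_{\cA}^*)^2\leq\sum_n(\|\vd_n\|_{\cA}^*)^2\leq\kappa^2 .
\]
By \eqref{stable}, $\Q+\D$ is a certificate. Its $n$th column lies in $\bPhi_n^\top\CC^{M'}$, so ANM succeeds by Lemma~\ref{lem:dual}. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
\label{sec:prooflower}

Choose $n$ with $\beta=|\vb_1(n)|\geq N^{-1/2}$, and let $\ve_n\in\RR^N$ be the $n$th coordinate vector. Suppose that some $\vz\in\CC^M$ satisfies
\begin{equation}
\bPhi_n\vz=\bPhi_n\va(f_1),\qquad\|\vz\|_2^2<1/(4N).
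\label{bad}
\end{equation}
Then $\X=\Xs+c_1\overline{\vb_1(n)}\,(\vz-\va(f_1))\ve_n^\top$ is feasible. Expanding $\vz$ in the orthogonal basis $\{\va(l/M)\}_{l=0}^{M-1}$ and using the Cauchy--Schwarz inequality shows that $\|\vz\ve_n^\top\|_{\cA}\leq\|\vz\|_2<\beta/2$. Therefore
\[
\|\X\|_{\cA}<c_1\sqrt{1-\beta^2}+c_1\frac{\beta^2}{2}+\sum_{k\geq2}c_k\leq\sum_kc_k=\|\Xs\|_{\cA},
\]
where the last equality holds because $\Q$ is a certificate. So $\Xs$ is not a solution.

To bound the probability of \eqref{bad}, use a real orthonormal basis whose first two vectors have $\re\va(f_1)$ and $\im\va(f_1)$ in their span. In this basis $\bPhi_n=[\G_1\ \G_2]$, where the blocks are independent standard Gaussian matrices with $2$ and $M-2$ columns. The vector $\bm{y}=\bPhi_n\va(f_1)$ depends only on $\G_1$, and $\|\bm{y}\|_2^2\leq M\|\G_1\|_F^2$. Take $\vz=(0,0,\G_2^\top(\G_2\G_2^\top)^{-1}\bm{y})$. The mean of an inverse Wishart matrix~\cite{Muirhead} is $\EE(\G_2\G_2^\top)^{-1}=\I/(M-M'-3)$, and $M-M'-3\geq M/2$. Thus
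\[
\EE\big[\|\vz\|_2^2\mid\G_1\big]\leq2\|\G_1\|_F^2 .
\]
When $\|\G_1\|_F^2\leq1/(16N)$, Markov's inequality gives \eqref{bad} with conditional probability at least $1/2$. Each of the $M'$ independent rows of $\G_1$ has squared norm at most $r=1/(16NM')$ with probability $1-e^{-r/2}\geq r/3$. So \eqref{bad} holds with probability at least $\frac12(48NM')^{-M'}\geq(100NM')^{-M'}$. \qed

\subsection{Proof of Theorem \ref{thm:noise}}
\label{sec:proofnoise}

The map $\Y\mapsto\Xh$ is the proximal map of a convex function, so it is $1$-Lipschitz in the Frobenius norm~\cite{Moreau}. By Lemma~\ref{lem:dual}, it sends $\Xs+\lambda\Q'$ to $\Xs$ for every certificate $\Q'$. Hence
\begin{equation}
\|\Xh-\Xs\|_F\leq\|\W-\lambda\Q'\|_F .
\label{prox}
\end{equation}
Write $\W=\W_T+\W_\perp$, where the columns of $\W_T$ lie in the complex span of $T$ and $\W_\perp\perp T$. A standard complex Gaussian vector $\bm{\xi}\in\CC^r$ has $\EE e^{\|\bm{\xi}\|_2^2/2}=2^r$, so $\PP[\|\bm{\xi}\|_2^2>16r\log M]\leq M^{-7}$. Apply this to $\W_T$, with $r\leq4KN$, and to the $7M$ vectors $\W_\perp^*\va(f)$, $f\in\Gamma$, each of which has $N$ i.i.d.\ entries of variance at most $\sigma^2M$. By \eqref{grid}, outside an event $\mathcal{B}$ of probability at most $M^{-4}$,
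\[
\|\W_T\|_F^2\leq64\sigma^2KN\log M,\qquad\|\W_\perp\|_{\cA}^*\leq4\lambda/\eta .
\]
Let $\eta\geq4/\kappa$. Outside $\mathcal{B}$, \eqref{stable} allows us to take $\Q'=\Q+\W_\perp/\lambda$ in \eqref{prox}. On $\mathcal{B}$, take $\Q'=\Q$. This gives
\[
\|\Xh-\Xs\|_F^2\leq2\lambda^2\|\Q\|_F^2+128\sigma^2KN\log M+2\|\W\|_F^2\,\mathbf{1}_{\mathcal{B}}.
\]
By \eqref{energy}, the first term is at most $C\eta^2\sigma^2KN\log M$. The last term vanishes outside $\mathcal{B}$, and its mean is at most $2M^{-2}(\EE\|\W\|_F^4)^{1/2}\leq C\sigma^2N$. Both claims follow. \qed

\section{Conclusion}
\label{sec:conclusion}

Order $K\log M$ Gaussian measurements per sensor suffice for exact modal analysis, whatever the mode shapes and the number of sensors. Both this fact and the denoising bound come from one observation: a certificate survives small perturbations that have double zeros at the true frequencies. Additional sensors make recovery more reliable when the mode shapes are spread out, but for fixed $M'\leq M/2-3$ the failure probability can decay only polynomially in $N$. We have not optimized the constants, and the exact power of $N$ remains to be determined.

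\appendix

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:interp}}

Let $L=\lfloor(M-1)/4\rfloor\geq M/8$, and use the variable $x=\pi Lf$. By \eqref{sep}, the \emph{nodes} $y=\pi L(f_k+l)$, $l\in\mathbb{Z}$, are at least $\pi$ apart. We identify vectors in $\CC^K$ with $\pi L$-periodic sequences indexed by the nodes. With $S(t)=(\sin t/t)^4$, consider
\[
P(x)=\sum_yg_y(x-y),\qquad g_y(t)=(\alpha_y+\beta_yt)S(t),\qquad\alpha,\beta\in\CC^K .
\]
Both $S(t)$ and $tS(t)$ are integrable, and their Fourier transforms vanish at angular frequencies outside $[-4,4]$. Computing Fourier coefficients therefore shows that $P(\pi Lf)$ is a trigonometric polynomial in $f$ of degree at most $2L$.

\paragraph{Tails.} Suppose that all $|\alpha_y|\leq1.03$ and $|\beta_y|\leq0.09$, and put $w(t)=1.03\,t^{-4}+0.09\,|t|^{-3}$. The first two derivatives of $\sin^4t=\frac38-\frac12\cos2t+\frac18\cos4t$ are bounded by $\frac32$ and $4$. Thus $|g_y|\leq w$, and the product rule gives
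\begin{align*}
|g_y'(t)|&\leq\Big(\frac32+\frac4{|t|}\Big)w(t)\leq3w(t)&&\text{for }|t|\geq\pi,\\
|g_y''(t)|&\leq\Big(4+\frac{12}{|t|}+\frac{20}{t^2}\Big)w(t)\leq13w(t)&&\text{for }|t|\geq3\pi/4 .
\end{align*}
By separation, $\sum_{y'\neq y}w(x-y')\leq H(x-y)$ for $|x-y|<\pi$, where $H(t)=\sum_{l\neq0}w(\pi l-t)$. The function $H$ is even and convex on $(-\pi,\pi)$, and
\begin{align*}
H(0)&=\frac{1.03}{45}+0.09\cdot\frac{2\zeta(3)}{\pi^3}<0.03,\\
H(\pi/4)&=1.03\Big(\frac4\pi\Big)^4\Big(\frac{\pi^4}{96}-1\Big)+0.09\Big(\frac4\pi\Big)^3\Big(\frac{7\zeta(3)}{8}-1\Big)<0.05 .
\end{align*}
So the contribution $r_y(x)=P(x)-g_y(x-y)$ of the other nodes satisfies
\begin{equation}
|r_y(y)|<0.03,\qquad|r_y'(y)|<0.09,\qquad|r_y''(x)|\leq0.65\ \text{ for }|x-y|\leq\pi/4 .
\label{tails}
\end{equation}

\paragraph{Interpolation.} Let $v\in\CC^K$ with $\|v\|_\infty\leq1$. The conditions $P(y)=v_y$ and $P'(y)=0$ read
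\[
\alpha_y=v_y-r_y(y),\qquad\beta_y=-r_y'(y).
\]
Give $\CC^{2K}$ the norm whose unit ball is the box $|\alpha_y|\leq1.03$, $|\beta_y|\leq0.09$. By \eqref{tails}, the right-hand sides define an affine map that sends this box into itself and whose linear part has norm less than one. Hence the system has a unique solution, which lies in the box and depends linearly on $v$. Call the resulting function $P_v$.

\paragraph{Near a node.} Let $t=x-y$ with $|t|\leq\pi/4$. Then
\[
P_v(x)=v_yS(t)+\big(r_y(y)+r_y'(y)t\big)\big(1-S(t)\big)+\big(r_y(x)-r_y(y)-r_y'(y)t\big).
\]
In this range, the product formula for the sine gives $S(t)\leq e^{-2t^2/3}\leq1-t^2/2$. By \eqref{tails},
\[
|P_v(x)|\leq S(t)+0.11\big(1-S(t)\big)+0.325\,t^2\leq1-t^2/10 .
\]

\paragraph{Away from the nodes.} Suppose that every node is at least $\pi/4$ from $x$. For $|t|\geq\pi/4$ we have $S(t)\leq S(\pi/4)<0.66$ and $|t|S(t)\leq1$, so the nearest node contributes less than $0.77$ to $|P_v(x)|$. The $(l+1)$st nearest node is at distance at least $l\pi/2$, so the others contribute at most
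\[
\sum_{l\geq1}w(l\pi/2)=1.03\cdot\frac{16}{90}+0.09\cdot\frac{8\zeta(3)}{\pi^3}<0.22 .
\]
Thus $|P_v(x)|\leq0.99$. Since $(\pi L)^2/10\geq M^2/100$, the two cases together give $|P_v(\pi Lf)|\leq1-\rho(f)/100$ for all $f$.

\paragraph{The polynomials $p_k$.} Let $\ve_k$ be the $k$th coordinate vector of $\CC^K$, and set
\[
p_k(f)=e^{j4\pi L(f-f_k)}P_{\ve_k}(\pi Lf).
\]
Its frequencies lie in $\{0,\dots,4L\}$, where $4L\leq M-1$, and $p_k(f_l)=\delta_{kl}$. By linearity,
\[
\sum_k|p_k(f)|=\max_{\|v\|_\infty\leq1}|P_v(\pi Lf)|\leq1-\rho(f)/100 .
\]
Finally, $|P_v(x)|\leq\sum_y(1.03+0.09|x-y|)S(x-y)$ for every such $v$. Integrating over one period gives
\[
\int_0^1\sum_k|p_k(f)|\,df\leq\frac{K}{\pi L}\int_{\RR}(1.03+0.09|t|)S(t)\,dt\leq\frac{CK}{M},
\]
which completes the proof. \qed

\end{document}
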